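\documentclass[letterpaper,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{dis}{\par\smallskip\noindent\textit{Discussion:} }{\hfill$\square$\par\smallskip}

\title{A Short Proof of the Threshold Bound for Windowed Decoding of Spatially Coupled Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A windowed decoder for a spatially coupled code runs belief propagation on a few sections at a time. For the binary erasure channel, Iyengar, Siegel, Urbanke and Wolf bounded the resulting loss in threshold by a term that is exponentially small in the window size, together with a factor that depends on the target erasure rate. We give a short, self-contained proof of their theorem. When the windowed decoder fails, it produces a monotone profile of erasure probabilities. Folding this profile where it is nearly flat yields an obstruction to belief propagation on a terminated chain. Below the belief propagation threshold the profile must therefore climb everywhere, and one concavity property shows that it can do so only for logarithmically many steps. The resulting bound is slightly stronger than the original: it holds for every window size, and the extra factor disappears.
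\end{abstract}

\begin{IEEEkeywords}
Spatial coupling, Windowed decoding, Density evolution, Erasure channels, Low-density parity-check codes.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{L}{ow-density} parity-check (LDPC) codes \cite{gal} can be analyzed exactly on the binary erasure channel (BEC), where the asymptotic behavior of belief propagation (BP) is governed by a scalar recursion \cite{luby,mct}. Their convolutional versions originate in \cite{fz}, and termination was found to improve their thresholds markedly \cite{lscz}. Kudekar, Richardson and Urbanke \cite{kru} explained this by showing that spatial coupling drives the BP threshold to the maximum a posteriori (MAP) threshold of the underlying ensemble as the coupling length grows. Later treatments use potential functions \cite{yedla} and traveling waves \cite{waves}, and a multidimensional extension appears in \cite{kasai}.

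Decoding a long chain all at once is costly, which motivates a decoder that works inside a sliding window \cite{proto}. Iyengar, Siegel, Urbanke and Wolf \cite{isuw} gave the basic guarantee for this decoder: for a fixed coupling length, the gap to the BP threshold is exponentially small in the window size, up to a factor determined by the target erasure rate. Subsequent work has addressed finite-length scaling \cite{sok} and convergence speed \cite{peng}. We know of no other proof of the threshold bound.

The argument in \cite{isuw} treats the first window through three auxiliary fixed points, two channel parameters (one being the MAP threshold), and six ranges of erasure probabilities. A separate perturbation estimate then handles the later windows. We replace this by two inequalities for a single fixed point, one obtained by folding and the other by concavity. All windows are treated together and the MAP threshold plays no role. Only definitions are taken from the literature.

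Several ingredients have precedents. Comparing a monotone profile with the uncoupled recursion, and counting sections near the fixed points of that recursion, come from \cite{kru,isuw}. A related lower bound on increments is used in \cite{aref,peng}. The doubly exponential tail is from \cite{isuw}, where it is credited to Kudekar and related to \cite{ltzc}. Passing between one-sided and symmetric constellations is a device of \cite{kru}, and comparison with subsolutions is standard for monotone recursions. What we add is the quantitative folding inequality of Proposition~\ref{prop_fold}, and its use on a logarithmic scale to obtain the whole bound from one count.

Section~\ref{sec_scc} sets up the ensemble and its BP threshold. Section~\ref{sec_wd} defines the windowed decoder and states the theorem, and Section~\ref{sec_an} contains the proof. Section~\ref{sec_conc} concludes. One auxiliary lemma is proved in the Appendix.

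\section{Spatially Coupled Codes}\label{sec_scc}
The $(d_l,d_r,\gamma,L)$ ensemble of \cite{kru} has variable nodes of degree $d_l$, arranged in sections indexed by $[L]=\{1,\dots,L\}$, and check nodes of degree $d_r$. The edges leaving section $i$ are spread uniformly over the check positions $i,\dots,i+\gamma-1$. As in the analysis of \cite{isuw}, we take $d_l,d_r\ge3$ and $\gamma\ge2$. Put
\[
a=d_l-1,\qquad b=d_r-1,\qquad r=\gamma-1,
\]
and $\psi(s)=1-(1-s)^b$. A \emph{constellation} is a sequence $x\in[0,1]^{\mathbb Z}$. On a BEC with erasure rate $\epsilon$, density evolution (DE) updates section $i$ by
\begin{equation}\label{eq_de}
x_i\leftarrow\epsilon P_i(x)^a,\quad
P_i(x)=\frac1\gamma\sum_{j=0}^{r}\psi\Big(\frac1\gamma\sum_{k=0}^{r}x_{i+j-k}\Big).
\end{equation}

The function $P_i$ is continuous and non-decreasing, and depends only on $x_{i-r},\dots,x_{i+r}$. If these all equal $s$, its value is $\psi(s)\le bs$. The update commutes with translations of $\mathbb Z$. It also commutes with reflections, as the substitution $(j,k)\mapsto(r-j,r-k)$ shows.

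Extended by $1$ on $[1,\infty)$, the function $\psi$ is concave, non-decreasing and $b$-Lipschitz, with $\psi(0)=0$. Thus $\psi(\lambda s+\eta)\le\lambda\psi(s)+b\eta$ for $\lambda\ge1$ and $s,\eta\ge0$. For such $\lambda$ and $\eta$, it follows that
\begin{multline}\label{eq_scale}
x_m\le\lambda z_m+\eta\ \text{ for all } m\le i+r\\
\Longrightarrow\quad P_i(x)\le\lambda P_i(z)+b\eta .
\end{multline}

\subsection*{BP Performance}
\begin{defn}[BP Threshold]
Start with $x_i=1$ on $[L]$ and $x_i=0$ elsewhere, and repeatedly apply \eqref{eq_de} to all $i\in[L]$ in parallel. The iterates decrease to a fixed point (FP). Let $\epsilon^{\rm BP}(d_l,d_r,\gamma,L)$ be the supremum of the $\epsilon\in[0,1]$ for which this FP is zero. It is non-increasing in $L$ by monotonicity, and we write
\[
\epsilon_\gamma=\epsilon^{\rm BP}(d_l,d_r,\gamma)=\lim_{L\to\infty}\epsilon^{\rm BP}(d_l,d_r,\gamma,L).
\]
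\end{defn}

Call a constellation $z$ an \emph{obstruction at $\epsilon$} if it is non-zero, has finite support, and satisfies $z_i\le\epsilon P_i(z)^a$ for all $i$.

\begin{lem}[Obstructions]\label{lem_obs}
If there is an obstruction at $\epsilon$, then $\epsilon\ge\epsilon_\gamma$. Conversely, there is an obstruction at every $\epsilon\in(\epsilon_\gamma,1]$.
\end{lem}
\begin{IEEEproof}
For the first claim we may assume $\epsilon\le1$. Translate the obstruction so that it is supported in some $[L]$. At any erasure rate in $[\epsilon,1]$, all DE iterates dominate it, by induction. Hence $\epsilon\ge\epsilon^{\rm BP}(d_l,d_r,\gamma,L)\ge\epsilon_\gamma$. For the converse, choose $L$ with $\epsilon^{\rm BP}(d_l,d_r,\gamma,L)<\epsilon$ and take the FP of DE.
\end{IEEEproof}

We also need to know that $\epsilon_\gamma$ is strictly larger than the uncoupled threshold $\inf_{0<s\le 1}s/\psi(s)^a$. This is implicit in \cite{isuw}. For completeness, the Appendix proves it for every $\gamma\ge2$.

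\begin{lem}[Coupling Gain]\label{lem_gain}
There is an $s\in(0,1)$ such that $\epsilon_\gamma\psi(s)^a>s$.
\end{lem}

\section{Windowed Decoding}\label{sec_wd}
The windowed decoder (WD) runs BP on $W$ consecutive sections, keeps the result for the leftmost one, and advances by one section. We use the formulation of \cite{isuw}, in which performance is measured on a one-sided infinite chain. By monotonicity, this bounds the erasure probabilities for every finite $L$.

\begin{defn}[WD Density Evolution and Threshold]\label{def_wd}
Set $x_c=0$ for $c\le0$. For $c=1,2,\dots$ in turn, start from
\[
y_i=x_{c+i-1}\ \ (i\le0),\qquad y_i=1\ \ (i\ge1),
\]
and repeatedly apply \eqref{eq_de} to all $i\in[W]$ in parallel, leaving the other entries fixed. The iterates decrease, and $x_c$ is defined as the limit of $y_1$. Let $\hat x=\sup_c x_c$. For a target erasure rate $\delta$, the threshold $\epsilon^{\rm WD}(d_l,d_r,\gamma,W,\delta)$ is the supremum of the $\epsilon\in[0,1]$ for which $\hat x\le\delta$.
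\end{defn}

\begin{thm}[WD Threshold Bound]\label{thm_main}
Let $\mathsf A=1/\ln(d_l-1)$. There are positive constants $\mathsf B$ and $\mathsf C$, depending only on $d_l,d_r,\gamma$, such that for all $W\ge1$ and $0<\delta\le1/e$,
\begin{multline}\label{eq_main}
\epsilon^{\rm WD}(d_l,d_r,\gamma,W,\delta)\ge\epsilon^{\rm BP}(d_l,d_r,\gamma)\\
-e^{-\frac1{\mathsf B}\left(\frac W{\gamma-1}-\mathsf A\ln\ln\frac1\delta-\mathsf C\right)}.
\end{multline}
\end{thm}

\begin{dis}
The main theorem of \cite{isuw} asserts that, for $\delta<\delta_*$ and $W\ge W_{\min}(\delta)$, the WD threshold is at least
\[
\Big(1-\frac{d_ld_r}2\delta^{\frac{d_l-2}{d_l-1}}\Big)
\Big(\epsilon_\gamma-e^{-\frac1{\mathsf B}\left(\frac W{\gamma-1}-\mathsf A\ln\ln\frac{\mathsf D}\delta-\mathsf C\right)}\Big),
\]
with positive constants depending only on $d_l,d_r,\gamma$. The value used there is $\delta_*=(2/(d_ld_r))^{(d_l-1)/(d_l-2)}<1/e$, and for $0<\delta<\delta_*$ the first factor lies in $(0,1)$. Since thresholds are non-negative, \eqref{eq_main} implies that statement, with the same $\mathsf A$ and $\delta_*$, with $\mathsf D=1$, and with $W_{\min}(\delta)=1$. Unlike the bound above, the right side of \eqref{eq_main} tends to $\epsilon_\gamma$ itself as $W\to\infty$ with $\delta$ fixed.
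\end{dis}

\section{Performance Analysis}\label{sec_an}
We suppose that the WD fails at some $\epsilon<\epsilon_\gamma$ and bound $W$ from above. The first failure gives a monotone FP. Folding shows that the logarithm of this FP rises by at least a constant times $\epsilon_\gamma-\epsilon$ over any $2r$ sections of the window. Comparison with the uncoupled recursion shows that it also rises in proportion to its distance from two special levels. Together these facts limit its length.

\subsection{The First Failing Window}
\begin{lem}[Monotone FP]\label{lem_fp}
If $\hat x>\eta>0$, there is a non-decreasing constellation $y$ with
\begin{equation}\label{eq_fp}
y_i=\begin{cases}\eta,& i\le0,\\ \epsilon P_i(y)^a,& i\in[W],\\ 1,& i>W.\end{cases}
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $c$ be the first index with $x_c>\eta$. Rerun the $c$th window of Definition~\ref{def_wd} with all entries at $i\le0$ raised to $\eta$. The new iterates dominate the old ones, so their entry at $i=1$ always exceeds $\eta$. The initial constellation is non-decreasing in $i$. An update preserves this property inside $[W]$, because $P_i$ is monotone and commutes with translations. It also preserves it at the two ends, because the new entries satisfy $y_1>\eta$ and $y_W\le1$. The iterates decrease, and their limit is the required $y$.
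\end{IEEEproof}

\begin{prop}[Folding]\label{prop_fold}
Let $y$ be as in Lemma~\ref{lem_fp}, with $b\sqrt\eta<1$. Then for $r<j\le W$,
\[
\epsilon\Big(\frac{y_{j+r}}{y_{j-r}}\Big)^a\ge(1-b\sqrt\eta)^a\,\epsilon_\gamma .
\]
\end{prop}
\begin{IEEEproof}
Let $\lambda=y_{j+r}/y_{j-r}\ge1$. Fold $y$ about $j$ by setting
\[
z_i=z_{2j-i}=y_i\quad(1\le i\le j),
\]
and $z_i=0$ elsewhere. Then $y_m\le\lambda z_m+\eta$ for all $m\le j+r$. This is clear for $m\le j$. For $j<m\le j+r$, we have $\lambda z_m\ge\lambda y_{j-r}=y_{j+r}\ge y_m$.

For $1\le i\le j$, \eqref{eq_fp} and \eqref{eq_scale} now give
\[
z_i^{1/a}=\epsilon^{1/a}P_i(y)\le\epsilon^{1/a}\lambda P_i(z)+b\eta .
\]
Since $z_i\ge\eta$ and $a\ge2$, the last term is at most $b\sqrt\eta\,z_i^{1/a}$. Therefore
\[
z_i\le\epsilon\lambda^a(1-b\sqrt\eta)^{-a}P_i(z)^a .
\]
By reflection this holds on the whole support of $z$, and it is trivial elsewhere. So $z$ is an obstruction at $\epsilon\lambda^a(1-b\sqrt\eta)^{-a}$, and Lemma~\ref{lem_obs} applies.
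\end{IEEEproof}

\subsection{The Uncoupled Recursion}
One step of uncoupled DE at erasure rate $\epsilon_\gamma$ changes the logarithm $t\le0$ of the erasure probability by
\[
H(t)=\ln\big(\epsilon_\gamma\psi(e^t)^a\big)-t .
\]

\begin{lem}[Zeros of $H$]\label{lem_zero}
There are $u<v$ in $[-2\ln b,0]$ and $\mu>0$, depending only on $d_l,d_r,\gamma$, such that for all $t\le0$,
\[
|H(t)|\ge\mu\rho(t),\qquad\rho(t)=\min\{|t-u|,|t-v|\}.
\]
\end{lem}
\begin{IEEEproof}
For $t<0$ the derivative
\[
H'(t)=\frac{ab}{\sum_{k=0}^{b-1}(1-e^t)^{-k}}-1
\]
is decreasing, so $H$ is concave. By Lemma~\ref{lem_gain}, $H(t^*)>0$ for some $t^*<0$. On the other hand $H(0)\le0$, and $H(t)\le a\ln b+(a-1)t<0$ for $t<-2\ln b$. Hence $H$ has zeros $u<t^*<v$ in $[-2\ln b,0]$.

A concave function lies above a chord between its endpoints, and below the extended chord outside them. Applied to the chord over $[u,t^*]$, this gives $|H(t)|\ge H(t^*)|t-u|/(t^*-u)$ for all $t\le t^*$. Likewise $|H(t)|\ge H(t^*)|t-v|/(v-t^*)$ for $t^*\le t\le0$. Take $\mu=H(t^*)/(v-u)$.
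\end{IEEEproof}

\subsection{Maximum Size of a Failing Window}
Put $\nu=\mu/(2a+1)$ and $R=1+2\ln b$, and define
\[
\mathsf B=2\mathsf A+\frac8{\ln(1+\nu)},\quad
\mathsf C=17+2\mathsf A\ln(4ab)+\frac{8\ln(2aR)}{\ln(1+\nu)}.
\]

\begin{prop}[Maximum Window Size]\label{prop_size}
Let $0<\delta\le1/e$, $0<\epsilon<\epsilon_\gamma$ and $\Delta=\epsilon_\gamma-\epsilon$. If $\hat x>\delta$, then
\begin{equation}\label{eq_size}
\frac Wr\le\mathsf A\ln\ln\frac1\delta+\mathsf B\ln\frac1\Delta+\mathsf C .
\end{equation}
\end{prop}
\begin{IEEEproof}
Apply Lemma~\ref{lem_fp} with $\eta=\delta\,(\Delta/(4ab))^2<\delta$. Sample the resulting FP every $r$ sections: let $n=\lfloor(W-1)/r\rfloor$ and
\[
t_k=\ln y_{1+kr}\qquad(0\le k\le n+1).
\]
The $t_k$ are non-decreasing and lie in $[\ln\eta,0]$. For $1\le k\le n$, put $G_k=t_{k+1}-t_{k-1}$. Finally, let $\Lambda=\ln(\epsilon_\gamma/\epsilon)$, and note that $\Lambda\ge1-\epsilon/\epsilon_\gamma\ge\Delta$.

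\emph{i) Two lower bounds on $G_k$.} Fix $1\le k\le n$ and $j=1+kr$, so that $r<j\le W$. Since $b\sqrt\eta\le\Delta/(4a)\le1/2$, we have $-a\ln(1-b\sqrt\eta)\le2ab\sqrt\eta\le\Lambda/2$. Taking logarithms in Proposition~\ref{prop_fold} gives
\begin{equation}\label{eq_g1}
G_k\ge\frac\Lambda{2a}\ge\frac\Delta{2a}.
\end{equation}
Next, $P_{j-r}(y)$ involves only entries that are at most $y_j$, and $P_{j+r}(y)$ only entries that are at least $y_j$. So \eqref{eq_fp} gives
\begin{equation}\label{eq_sand}
y_{j-r}\le\epsilon\psi(y_j)^a\le y_{j+r},
\end{equation}
the second inequality being trivial if $j+r>W$. The logarithm of the middle term is $t_k+H(t_k)-\Lambda$. Both this number and $t_k$ lie in $[t_{k-1},t_{k+1}]$, so $|H(t_k)|\le G_k+\Lambda\le(2a+1)G_k$ by \eqref{eq_g1}. Lemma~\ref{lem_zero} now gives
\begin{equation}\label{eq_g2}
G_k\ge\nu\rho(t_k).
\end{equation}

\emph{ii) The tail.} The first inequality in \eqref{eq_sand} and $\psi(s)\le bs$ yield $-t_k\le-t_{k-1}/a+\ln b$. Iterating, and using $a\ge2$,
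\[
-t_k\le a^{-k}\ln\frac1\eta+2\ln b\qquad(0\le k\le n).
\]
Let $k_0=\lceil\mathsf A\ln\ln(1/\eta)\rceil$. For $k_0\le k\le n$ we then have $t_k\in[-R,0]$, and hence $\rho(t_k)\le R$.

\emph{iii) The count.} The points $u$, $(u+v)/2$ and $v$ cut the line into four intervals, on each of which $\rho$ is affine with slope $\pm1$. They divide the terms $t_k$ with $k_0\le k\le n$ into at most four runs of consecutive terms. Consider a run of $m+1$ terms. Reading it forwards or backwards as appropriate, the values of $\rho$ on it are $0\le q_0\le\dots\le q_m\le R$. For $0<l<m$, the difference $q_{l+1}-q_{l-1}$ equals $G_k$, where $t_k$ is the term corresponding to $q_l$. By \eqref{eq_g1} and \eqref{eq_g2},
\[
q_{l+1}\ge\frac\Delta{2a}\quad\text{and}\quad q_{l+1}\ge(1+\nu)q_{l-1}.
\]
Thus $R\ge q_{2l}\ge(1+\nu)^{l-1}\Delta/(2a)$ for $1\le l\le\lfloor m/2\rfloor$. The run therefore has at most $4+2\ln(2aR/\Delta)/\ln(1+\nu)$ terms. Adding over the four runs,
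\[
\frac Wr\le n+1\le k_0+16+\frac{8\ln(2aR/\Delta)}{\ln(1+\nu)},
\]
which also holds trivially if $n<k_0$. Since $\ln(1/\delta)\ge1$, we have $\ln(1/\eta)\le\ln(1/\delta)\,(1+2\ln(4ab/\Delta))$, and so
\[
k_0\le\mathsf A\ln\ln\frac1\delta+2\mathsf A\ln\frac{4ab}\Delta+1 .
\]
The last two displays give \eqref{eq_size}.
\end{IEEEproof}

Inequality \eqref{eq_size} says that $\Delta$ is at most the exponential term in \eqref{eq_main}. Consequently $\hat x\le\delta$ for every positive $\epsilon$ smaller than the right side of \eqref{eq_main}. If there is no such $\epsilon$, then \eqref{eq_main} is trivial. This proves Theorem~\ref{thm_main}.

\begin{dis}
Each bound in step i) covers the weakness of the other. Bound \eqref{eq_g1} alone would give a window size of order $1/\Delta$. Bound \eqref{eq_g2} alone would let the FP linger near $u$ or $v$ indefinitely. The first moves the FP a distance of order $\Delta$ away from these levels, and the second makes that distance change geometrically. The stable and the unstable level are handled by the same count.
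\end{dis}

\section{Conclusions}\label{sec_conc}
We derived the exponential convergence of WD thresholds on the BEC from a folding inequality and the concavity of the uncoupled recursion in logarithmic coordinates. The proof retains the doubly logarithmic dependence on the target erasure rate, with the coefficient found in \cite{isuw}, and removes the multiplicative loss. The constants $\mathsf B$ and $\mathsf C$ can be computed from the degrees and $\epsilon_\gamma$. We have not optimized them and make no claim that they improve on the original ones. The argument relies on DE being scalar, so it does not by itself extend to general binary-input channels.

\appendix[Proof of Lemma~\ref{lem_gain}]
The idea is the classical fact that a bounded subharmonic function on $\mathbb Z$ is constant. Suppose that $\epsilon_\gamma\psi(s)^a\le s$ on $[0,1]$. Then $\epsilon_\gamma<1$, because $\psi(1)=1$ and $\psi'(1)=0$ force $\psi(s)^a>s$ just below $1$. By Lemma~\ref{lem_obs}, there are obstructions at a sequence of erasure rates decreasing to $\epsilon_\gamma$.

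The largest entry $s$ of such an obstruction satisfies $s\le\psi(s)^a\le b^2s^2$, so $s\ge b^{-2}$. Let $\beta=b^{-2}/2$, and translate each obstruction so that its first entry exceeding $\beta$ has index $1$. A subsequence converges pointwise to a constellation $z$ with $z_0\le\beta\le z_1$. By continuity and Jensen's inequality (as in \cite{kru}),
\begin{equation}\label{eq_sub}
z_i\le\epsilon_\gamma P_i(z)^a\le\epsilon_\gamma\psi(\bar z_i)^a\le\bar z_i\qquad(i\in\mathbb Z),
\end{equation}
where $\bar z_i=\sum_{|m|\le r}w_mz_{i+m}$ and $w_m=(\gamma-|m|)/\gamma^2$.

The bounded sequence
\[
Z_i=\sum_{m=1}^rw_m\sum_{|l|<m}(m-|l|)\,z_{i+l}
\]
has second difference
\[
\sum_{m=1}^rw_m(z_{i+m}-2z_i+z_{i-m})=\bar z_i-z_i\ge0 .
\]
A bounded convex sequence on $\mathbb Z$ is constant, so $\bar z=z$. Now \eqref{eq_sub} gives $z_0\le\psi(z_0)^a\le b^2z_0^2\le z_0/2$, whence $z_0=0$. But $z_0=\bar z_0\ge w_1z_1>0$, a contradiction.\hfill$\blacksquare$

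\begin{thebibliography}{99}

\bibitem{gal} R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{luby} M.~G. Luby, M.~Mitzenmacher, M.~A. Shokrollahi, and D.~A. Spielman, ``Efficient erasure correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2, 2001.

\bibitem{mct} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge Univ. Press, 2008.

\bibitem{fz} A.~Jim\'enez Felstr\"om and K.~Sh. Zigangirov, ``Time-varying periodic convolutional codes with low-density parity-check matrix,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~6, 1999.

\bibitem{lscz} M.~Lentmaier, A.~Sridharan, D.~J. Costello, Jr., and K.~Sh. Zigangirov, ``Iterative decoding threshold analysis for LDPC convolutional codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~10, 2010.

\bibitem{kru} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011; arXiv:1001.1826.

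\bibitem{yedla} A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof of threshold saturation for coupled scalar recursions,'' arXiv:1204.5703, 2012.

\bibitem{waves} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Wave-like solutions of general one-dimensional spatially coupled systems,'' arXiv:1208.5273, 2012.

\bibitem{kasai} K.~Kasai, ``Threshold saturation from a bounded region in multidimensional spatially coupled codes over the BEC,'' arXiv:2609.24568, 2026.

\bibitem{proto} A.~R. Iyengar, M.~Papaleo, P.~H. Siegel, J.~K. Wolf, A.~Vanelli-Coralli, and G.~E. Corazza, ``Windowed decoding of protograph-based LDPC convolutional codes over erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~4, 2012.

\bibitem{isuw} A.~R. Iyengar, P.~H. Siegel, R.~L. Urbanke, and J.~K. Wolf, ``Windowed decoding of spatially coupled codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~4, 2013; arXiv:1106.0075.

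\bibitem{sok} R.~Sokolovskii, A.~Graell i Amat, and F.~Br\"annstr\"om, ``Finite-length scaling of spatially coupled LDPC codes under window decoding over the BEC,'' arXiv:2003.04421, 2020.

\bibitem{peng} Q.~Peng, D.~Chang, G.~Wang, and G.~Yan, ``On the convergence speed of spatially coupled LDPC ensembles under window decoding,'' arXiv:2507.06635, 2025.

\bibitem{aref} V.~Aref, L.~Schmalen, and S.~ten Brink, ``On the convergence speed of spatially coupled LDPC ensembles,'' in \emph{Proc. Allerton Conf. Commun., Control, and Computing}, 2013.

\bibitem{ltzc} M.~Lentmaier, D.~V. Truhachev, K.~Sh. Zigangirov, and D.~J. Costello, Jr., ``An analysis of the block error probability performance of iterative decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~11, 2005.

\end{thebibliography}
\end{document}
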